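\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\CC}{{\mathbb C}}\nc{\PP}{{\mathbb P}}\nc{\VV}{{\mathbb V}}
\nc{\cA}{{\mathcal A}}\nc{\cB}{{\mathcal B}}\nc{\cE}{{\mathcal E}}
\nc{\cF}{{\mathcal F}}\nc{\cL}{{\mathcal L}}\nc{\cO}{{\mathcal O}}
\nc{\cR}{{\mathcal R}}\nc{\cZ}{{\mathcal Z}}\nc{\cH}{{\mathcal H}}
\nc{\G}{{\mathfrak g}}\nc{\HH}{{\mathfrak h}}\nc{\N}{{\mathfrak n}}
\nc{\B}{{\mathfrak b}}\nc{\A}{{\mathfrak a}}\nc{\Z}{{\mathfrak z}}
\nc{\I}{{\mathfrak i}}\nc{\mm}{{\mathfrak m}}\nc{\SL}{{\mathfrak{sl}}}
\nc{\la}{\lambda}\nc{\La}{\Lambda}\nc{\al}{\alpha}\nc{\pa}{\partial}
\nc{\Op}{\on{Op}}\nc{\res}{\on{res}}\nc{\Ind}{\on{Ind}}\nc{\gr}{\on{gr}}
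\nc{\vac}{|0\rangle}\nc{\no}[1]{{:}#1{:}}

\begin{document}

\title[Spectrum of commuting operators associated to curves]
{Spectrum and centralizer of the commuting differential operators
associated to a complex curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Introduction}

In \cite{EF}, B. Enriquez and G. Felder attached to a curve $X$ of genus
$g$, a point $P_0$ of $X$ and integers $n\ge1$, $p\ge g$ a family
$(T_z)_{z\in X}$ of second order differential operators on the Jacobian of
$X$. These operators act on the vector bundle with fibers
$$
\cF_\la=S^nH^0(X,\Omega\,\cL_{-2\la}(pP_0)),
$$
and they express the Sugawara tensor of $\widehat{\SL}_2$ at the critical
level. The main theorem of \cite{EF} (Thm.\ 5.1 there) states that the $T_z$
commute and form a family of rank at most $3g-3+p$. It leaves open the
relations between the $T_z$, their joint eigenvalues, and the existence of
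further commuting operators.

We settle these questions for every pointed curve of genus $g\ge2$ and all
$n$ and $p$ (Thm.\ \ref{main}). The answer involves an affine scheme $\cB$
of dimension $g$, defined by Bethe ansatz equations (sect.\ \ref{bethe}).
The differential operators which commute with all $T_z$ form a commutative
algebra, isomorphic to $\CC[\cB]$. For a general pointed curve of genus at
least $3$, the $T_z$ generate this algebra. The joint eigenvalues are
exactly the equations $y''=\chi y$ on $X-\{P_0\}$ with reducible monodromy
such that
$$
\chi=j(j+1)t^{-2}+O(t^{-1})\ \text{ at }P_0,\qquad g-1\le j\le n+g-1,
$$
where $j$ is an integer, and $j=n+g-1$ if $p=g$. The joint eigenspace has
dimension $2$ when the monodromy is abelian and $1$ otherwise. The rank of
the family modulo constants is exactly $2g-2+p$. All this follows from an
isomorphism between the twisted coinvariants of \cite{EF} and the sections
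of a line bundle on $\cB$ (Prop.\ \ref{iso}).

We then turn to a simple Lie algebra of any rank $r$ (sect.\ \ref{general}).
A remark in \cite{EF} asserts that the corresponding operators $T_z$ still
commute. We show that this is false when $r,g\ge2$ (Prop.\ \ref{fail}).
There is nevertheless a spectral theorem in all types, in which coinvariants
are replaced by Lie algebra homology in degree
$(g-1)\sum_{\al>0}(\on{ht}\al-1)$. We prove that the spectrum of the whole
Feigin--Frenkel center on this homology is an explicit variety of Miura
transforms, of pure dimension $rg$ (Thm.\ \ref{higher}). For $r\ge2$ we
determine the spectrum as a set only (Rem.\ \ref{limits}).

In genus one, which we do not treat, the problem goes back to Hermite's
solution of the Lam\'e equation; see \cite{FV,KT,TV}. In higher genus,
integral solutions of the KZB equations at noncritical level are given in
\cite{EF2}, and the commutativity of the $T_z$ is related to the quantization
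of the Hitchin system \cite{BD}. The construction of eigenvectors from
Wakimoto modules is due to Feigin, Frenkel and Reshetikhin \cite{FFR}, and
its formulation by Miura opers was developed in \cite{Fr1,FFT}, all in genus
zero. The idea of identifying a Bethe algebra with the functions on a scheme
comes from \cite{MTV}, and our filtration by the order of poles at infinity
is modelled on \cite{Na}. Thm.\ \ref{higher} is in the spirit of the
compatibility of localization with constant terms proved in \cite{CCGR}.
That result concerns $G[[t]]$-integrable modules, which ours are not, and we
do not use it.

\section{The Bethe scheme}\label{bethe}

Let $X$ be a smooth compact complex curve of genus $g\ge2$, with canonical
bundle $\Omega$, and let $P_0\in X$. We write $t$ for a local coordinate and
use a prime for $d/dt$. Fix $n\ge1$ and $p\ge g$, and set
$$
N=p-g+1,\qquad \ell=n+g-1 .
$$

By a \emph{connection} we mean a meromorphic quantity $u$ which transforms
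like the logarithmic derivative of a $(-\frac12)$-differential: if
$t=\varphi(\tilde t)$, then $\tilde u=u\varphi'-\varphi''/2\varphi'$. Its
residues add up to $1-g$. The quantity $\chi=u^2+u'$ is a projective
connection, that is, the equation $y''=\chi y$ on
$(-\frac12)$-differentials is independent of $t$. Let $\Op$ be the set of
projective connections which are regular outside $P_0$ and satisfy
$\chi=\ell(\ell+1)t^{-2}+O(t^{-N})$ at $P_0$. It is an affine space over
$H^0(\Omega^2(NP_0))$, of dimension $2g-2+p$.

Let $Y$ be the variety of pairs $(D,u)$, where $D\in S^nX$ and $u$ is a
connection with simple poles and residue divisor $D-\ell P_0$. It is an
affine bundle over $S^nX$, modelled on $H^0(\Omega)$. Near $P_0$, $D$ is the
divisor of a polynomial $q=\prod_j(t-w_j)$, and
\begin{equation}\label{local}
u=\frac{q'}q-\frac\ell t+a,\qquad
\chi-\frac{\ell(\ell+1)}{t^2}\equiv\frac{q''+2(a-\ell/t)q'}{q}
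\mod t^{-N}\cO,
\end{equation}
with $a$ regular. The same formulas hold near any other point, with $\ell$
and $N$ replaced by $0$. These classes modulo $t^{-N}\cO$ define a section
$\sigma$ of the rank $n$ bundle on $Y$ with fibers
$H^0(\Omega^2(NP_0+D)|_D)$. The \emph{Bethe scheme} $\cB$ is the zero scheme
of $\sigma$. At a simple point $w_j\neq P_0$ of $D$, the equation $\sigma=0$
says that the constant term of $u$ vanishes, which is the usual Bethe
equation. By construction, $\chi=u^2+u'$ defines a morphism
$$
\pi:\cB\to\Op .
$$

Set $\PP=\PP(H^0(\Omega))$, and let $\bar Y=Y\cup(S^nX\times\PP)$ be the
projective completion of $Y$. Near infinity we write $u=u_D+\omega/\hbar$,
where $D\mapsto u_D$ is a local section of $Y$, $\omega\in H^0(\Omega)$, and
$\hbar=0$ is the divisor at infinity. The section $\sigma$ is affine on the
fibers of $Y$, with linear part $2\omega q'/q$. So $\hbar\sigma$ extends to
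$\bar Y$. Let $\bar\cB$ be its zero scheme, and let $\cB_\infty\subset\bar\cB$
be given by $\hbar=0$. Let $\cZ\subset X\times\PP$ be the divisor with fibers
$Z_\omega=\on{div}\omega+NP_0$.

\begin{lemma}\label{boundary}
As a scheme, $\cB_\infty$ is the $n$th symmetric power of $\cZ$ over $\PP$.
\end{lemma}

\begin{proof}
Let $b=t^N\omega$ be a local equation of $\cZ$. Then $\cB_\infty$ is defined
by the regularity of $bq'/q$, that is, by $\sum_j(b\phi)(w_j)=0$ for all
regular $\phi$. The ideal of the symmetric power is spanned by the
symmetrizations of the tensors $b\phi_1\otimes\phi_2\otimes\cdots$. By
inclusion-exclusion, such a symmetrization is a polynomial in sums
$\sum_j\psi(w_j)$, and each monomial has a factor in which $b$ divides
$\psi$. So the two ideals agree.
\end{proof}

\begin{lemma}\label{fibers}
Let $\chi\in\Op$, and let $\Gamma\subset PGL_2(\CC)$ be its monodromy group.
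The fiber $\pi^{-1}(\chi)$ is nonempty if and only if $\Gamma$ fixes a point
of $\PP^1$ and $\chi=j(j+1)t^{-2}+O(t^{-1})$ at $P_0$ for an integer $j$ with
$g-1\le j\le\ell$. It is then a scheme of length $2$ if $\Gamma$ is abelian,
and of length $1$ otherwise.
\end{lemma}

\begin{proof}
If $(D,u)$ lies over $\chi$, then $\exp\int u$ spans an invariant line of
solutions, and we may take $j=\ell-\on{mult}_{P_0}D$.

Conversely, assume the two conditions and fix a square root of $\Omega$. We
show that the fiber is the fixed scheme of $\Gamma$ in the projective line
of solutions. Let $A$ be a local Artinian $\CC$-algebra, and let $Ay$ be an
$A$-point of the fixed scheme. The loop around $P_0$ is a product of
commutators, so it fixes $y$. As the exponents at $P_0$ are $-j$ and $j+1$,
we get $y\in t^{-j}A[[t]]$. The reduction of $y$ has a divisor of degree
$1-g<0$, so its order at $P_0$ is not $j+1$. Hence $t^jy$ is a unit, and
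$(\on{div}y+\ell P_0,\,y'/y)$ is an $A$-point of the fiber. The map
$(D,u)\mapsto A\exp\int u$ is inverse to this one, since $q'/q$ determines
$q$.

The solution of order $j+1$ does not span an invariant line, so $\Gamma$ is a
nontrivial subgroup of the affine group of the line. A nontrivial affine
transformation has a fixed scheme of length $2$ in $\PP^1$, and two such
transformations commute exactly when their fixed schemes coincide.
\end{proof}

\begin{prop}\label{lci}
The morphism $\pi$ is finite, so $\cB$ is affine. The scheme $\bar\cB$ is a
local complete intersection of pure dimension $g$. Each of its components
meets $\cB_\infty$, and $\hbar$ is not a zero divisor on it.
\end{prop}

\begin{proof}
When a point of $\cB$ tends to $(D,\omega)\in\cB_\infty$, $\hbar^2\chi$ tends
to $\omega^2\ne0$. So $\pi$ is proper, and it is finite by Lemma
\ref{fibers}. Since $\bar\cB$ is cut out by $n$ equations in a smooth
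projective variety of dimension $n+g$, its components have dimension at
least $g$. They cannot lie in the affine scheme $\cB$, so they meet
$\cB_\infty$, which has dimension $g-1$ by Lemma \ref{boundary}. Hence they
have dimension $g$ and are not contained in $\cB_\infty$. Finally, a local
complete intersection has no embedded components.
\end{proof}

Let $\cA$ be the image of $\pi^*:\CC[\Op]\to\CC[\cB]$.

\begin{lemma}\label{conductor}
There is $c\in\cA$, not a zero divisor in $\CC[\cB]$, such that
$c\,\CC[\cB]\subset\cA$. If $g\ge3$ and $(X,P_0)$ is general, then
$\cA=\CC[\cB]$.
\end{lemma}

\begin{proof}
By Lemma \ref{fibers} and Nakayama's lemma, the support of $\CC[\cB]/\cA$
consists of the $\chi\in\pi(\cB)$ with abelian monodromy. For the first
claim it suffices, by prime avoidance, to show that this support has
dimension at most $1<g$.

For such $\chi$, let $y_1,y_2$ span the two invariant lines, with $y_1=y_2$
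if the fixed scheme is a double point. Following Hermite, consider the
product $v=y_1y_2$. It is single-valued, so $v\in H^0(\Omega^{-1}(2\ell P_0))$,
and
$$
4\chi v^2+v'^2-2vv''=(y_1y_2'-y_1'y_2)^2
$$
is constant. Suppose that points of $\cB$ with abelian monodromy tend to
$(D,\omega)\in\cB_\infty$. After rescaling and passing to a subsequence, $v$
has a nonzero limit $v_0$. Multiplying the identity by $\hbar^2$, we find that
$\omega^2v_0^2$ is constant. So $\omega$ vanishes only at $P_0$, which allows
at most one point of $\PP$. The closure of our locus in $\bar\cB$ thus meets
$\cB_\infty$ in a finite set. As $\cB$ is affine, it has dimension at most $1$.

The one-form $1/v$ has $P_0$ as its only zero. If $y_1=y_2$, its poles are
double with zero residues. Otherwise they are simple, and we may normalize
the residues to be $\pm1$. There are at most $2n$ poles. Periods are local
coordinates on strata of meromorphic differentials (see \cite{BCGGM}), so
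forms with a single zero, given pole orders and given residues depend on at
most $2g$ parameters. Pointed curves depend on $3g-2$ parameters, and
$2g<3g-2$ for $g\ge3$.
\end{proof}

\section{Twisted coinvariants and the Bethe scheme}

\subsection{The operators $T_z$}\label{recall}

For $\la\in\CC^g$, let $\cL_\la$ be the flat line bundle with multipliers $1$
along the $a$-cycles and $e^{\la_a}$ along the $b$-cycles. Set
$$
L=\cL_{-2\la}((g-1)P_0),\qquad \cE=\Omega L^{-1},
$$
so that $\cF_\la=S^nH^0(\Omega L(NP_0))$. Let $U\subset\CC^g$ be the open set
where $H^0(L)=0$. For $\la\in U$, the bundles $L$ and $\cE$ have no
cohomology. We identify the cotangent spaces of $U$ with $H^0(\Omega)$.

Let $W$ be the $\widehat{\SL}_2$-module of level $-2$ at $P_0$, generated by a
vector $v$ with the relations
\begin{equation}\label{W}
f[t^{i+1-g}]v=0,\qquad h[t^i]v=-2n\delta_{i0}v,\qquad e[t^{i+p}]v=0
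\qquad(i\ge0).
\end{equation}
For $\la\in U$, let $M=M_\la$ be its space of coinvariants under the sections
of $Lf\oplus\cO h\oplus L^{-1}e$ over $X-\{P_0\}$. We use the following facts
from \cite{EF} (Lemma 4.1 and sect.\ 5.2).

(a) $M$ is the space of linear forms on jets at $\la$ of sections of $\cF$.
Let $M_{\le k}$ consist of the forms on $k$-jets. Then
$\gr_kM=H^0(\PP,\cO(k))\otimes\cF_\la^*$.

(b) The class of
\begin{equation}\label{corr}
h(x_1)\cdots h(x_k)\,e(z_1)\cdots e(z_n)\,v
\end{equation}
continues to distinct points $x_i,z_i$ of $X-\{P_0\}$. It lies in
$M_{\le k}$, and its symbol is $\omega(x_1)\cdots\omega(x_k)$ times the
evaluation at $(z_1,\dots,z_n)$.

(c) The central field $\frac12\no{(ef+fe+\frac12hh)}(z)$ acts by a differential
operator $S_z$, holomorphic on $U$, with principal symbol
$\frac14\omega(z)^2$. The difference $T_z-2S_z$ is a scalar independent of
$\la$.

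We work with $S_z$, whose eigenvalues are projective connections.

\subsection{Singular vectors in Wakimoto modules}

Let $\beta,\gamma$ be free fields with $\beta(z)\gamma(w)\sim1/(z-w)$, acting
on a Fock space with vacuum $\vac$. Let $\beta_+,\gamma_+$ be their regular
(creation) parts. For any Laurent series $u$, the formulas
\begin{equation}\label{wak}
f=\beta,\qquad h=2\no{\gamma\beta}+2u,\qquad
e=-\no{\gamma^2\beta}-2\gamma'-2u\gamma
\end{equation}
define an action of level $-2$, in which the central field acts by $u^2+u'$
(see \cite{FFR,Fr2}).

Under a change of coordinate, $\no{\gamma\beta}$ and $\no{\gamma^2\beta}$
acquire the extra terms $\varphi''/2\varphi'$ and $\gamma\varphi''/\varphi'$.
So $e,h,f$ are one-forms if $u$ is a connection. Under a change of
trivialization $\gamma=\phi\tilde\gamma$, $\beta=\phi^{-1}\tilde\beta$, Wick's
rule gives
\begin{equation}\label{gauge}
f=\phi^{-1}\tilde f,\qquad h=\tilde h-2\phi'/\phi,\qquad e=\phi\,\tilde e .
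\end{equation}

Let $A$ be a local Artinian algebra, and let $(D,u)\in\cB(A)$. Fix a point of
$X$ and write $u$ near it as in (\ref{local}). The lower coefficients of $q$
are nilpotent, so the symmetric expression
$$
\xi=\prod_j\beta_+(w_j)\vac
$$
is a well-defined vector of the Fock space over $A$.

\begin{lemma}\label{singular}
For $i\ge0$ we have $f[t^i]\xi=0$, $h[t^i]\xi=-2\ell\delta_{i0}\xi$ and
$e[t^{i+N}]\xi=0$. At a point other than $P_0$, this holds with $\ell=N=0$.
\end{lemma}

\begin{proof}
First let the $w_j$ be independent variables, and expand all series for
$|t|>|w_j|$. Let $\xi_j$ and $\xi_{jk}$ be $\xi$ with the indicated factors
omitted. Modulo regular series we have $f(t)\xi\equiv0$,
$$
h(t)\xi\equiv2u\xi-2\sum_j\frac{\beta_+(t)\xi_j}{t-w_j}
\equiv-\frac{2\ell}t\,\xi,
$$
$$
e(t)\xi\equiv\frac{2\ell}t\gamma_+(t)\xi
+2\sum_j\Big(u-\frac1{t-w_j}\Big)\frac{\xi_j}{t-w_j}
-\sum_{j\ne k}\frac{\beta_+(t)\xi_{jk}}{(t-w_j)(t-w_k)} .
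$$
The last expression has only simple poles. In its residue at $w_j$ the terms
in $\xi_k$, $k\ne j$, cancel, and what remains is $(\res_{w_j}\chi)\,\xi_j$.

The vector $\xi_j$ is symmetric in the variables other than $w_j$. So
$\xi_j=\Xi(w_j)$ for a polynomial $\Xi$ whose coefficients are symmetric in all
the variables. The function $t^N(\chi-\ell(\ell+1)t^{-2})$ has no pole at
$t=0$. Therefore
$$
e[t^{i+N}]\xi=\res\;t^{i+N}\big(\chi-\ell(\ell+1)t^{-2}\big)\,\Xi(t)\,dt,
$$
where $\res$ is the coefficient of $t^{-1}dt$ in the expansion. These
identities are symmetric in the $w_j$, so they specialize to $A$. There the
last right side vanishes, by the definition of $\cB$.
\end{proof}

\subsection{The isomorphism}

Let $\cE^{(n)}$ be the line bundle on $S^nX$ whose local sections are the
symmetric sections of $\cE^{\boxtimes n}$. We pull it back to $\bar\cB$. Let
$\Gamma_k\subset H^0(\cB,\cE^{(n)})$ be the space of sections with a pole of
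order at most $k+n$ along $\cB_\infty$.

\begin{prop}\label{iso}
For every $\la\in U$ there is an isomorphism
$\kappa:M_\la\to H^0(\cB,\cE^{(n)})$. It maps $M_{\le k}$ onto $\Gamma_k$ and
transforms $S_z$ into multiplication by $\chi(z)$.
\end{prop}

\begin{proof}
Let $b=(D,u)$ be a point of $\cB$ over a local Artinian algebra $A$, and let
$E$ consist of $P_0$ and the support of $D$. At each $x\in E$ place the Fock
space defined by a trivialization of $L$ near $x$. As $L$ and $\cE$ have no
cohomology, the tensor product of these spaces has a unique linear form
$\tau$ which equals $1$ on the vacuum and is annihilated by the $\beta[s]$ and
$\gamma[\eta]$, for $s$ and $\eta$ sections of $L$ and $\cE$ over $X-E$. Its
correlation functions are given by Wick's rule with
$\langle\gamma(z)\beta(w)\rangle=-G(z,w)$. Here $G$ is the section of
$L\boxtimes\cE$ whose only singularity is $1/(z-w)$ on the diagonal.

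Define currents by (\ref{wak}) in flat trivializations of $L|_{X-\{P_0\}}$.
Their correlation functions continue to $X-E$ as twisted one-forms. By the
residue theorem, $\tau$ is invariant under the sections of
$Lf\oplus\cO h\oplus L^{-1}e$ over $X-E$. By Lemma \ref{singular}, the vectors
$\xi$ at the points $x\ne P_0$ are $\SL_2[[t]]$-invariant. By the same lemma
and (\ref{gauge}) with $\phi=t^{1-g}$, the vector $\xi$ at $P_0$ satisfies
(\ref{W}). So $\tau$ induces a map $\psi_b:M\to b^*\cE^{(n)}$, which
transforms $S_z$ into $\chi(z)$.

If the $x_i,z_i$ lie outside $E$, the value of $\psi_b$ on (\ref{corr}) is
$$
\big\langle h(x_1)\cdots h(x_k)\,e(z_1)\cdots e(z_n)\,
\beta(w_1)\cdots\beta(w_n)\big\rangle,\qquad D=\sum_j w_j .
$$
By Wick's rule, this is the restriction of a regular section of $\cE^{(n)}$ on
the open part of $Y$ where $D$ avoids the $x_i,z_i$. It is a polynomial of
degree $k+n$ in $u$, with leading term
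\begin{equation}\label{lead}
2^{k+n}\prod_iu(x_i)\sum_{s\in S_n}\prod_{i}u(z_i)\,G(z_i,w_{s(i)}).
\end{equation}
By (a) and (b), $M_{\le k}$ is spanned by elements (\ref{corr}) with at most
$k$ factors $h$, even if the points must avoid a given finite set. Hence the
$\psi_b$ come from a linear map $\kappa$, and $\kappa(M_{\le k})\subset\Gamma_k$.

On $X\times\PP$ we have the exact sequence
$$
0\to L^{-1}(-NP_0)\boxtimes\cO\xrightarrow{\ \omega\ }\cE\boxtimes\cO(1)
\to(\cE\boxtimes\cO(1))|_{\cZ}\to0 .
$$
It identifies the direct image to $\PP$ of the last sheaf with the trivial
bundle with fiber $H^1(L^{-1}(-NP_0))=H^0(\Omega L(NP_0))^*$. By the residue
theorem, the section $\omega(z)G(z,\cdot)$ corresponds, up to a fixed sign, to
the evaluation at $z$. Taking symmetric powers and using Lemma
\ref{boundary}, we get an injection
$$
\Gamma_k/\Gamma_{k-1}\hookrightarrow H^0(\cB_\infty,\cE^{(n)}(k+n))
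=H^0(\PP,\cO(k))\otimes\cF_\la^* .
$$
By (\ref{lead}) and (b), its composition with $\gr_k\kappa$ is a nonzero
multiple of the identity. So $\gr_k\kappa$ is bijective for $k\ge0$.

For $k<0$ the right side vanishes, because $g\ge2$. An element of
$\Gamma_{-1}$ therefore vanishes to infinite order along $\cB_\infty$, hence
on a neighborhood of it. By Prop.\ \ref{lci}, this neighborhood contains all
associated points of $\bar\cB$. So $\Gamma_{-1}=0$, and $\kappa$ is an
isomorphism of filtered spaces.
\end{proof}

\section{Centralizer and joint spectrum}

\begin{thm}\label{main}
Let $g\ge2$, $n\ge1$ and $p\ge g$.

1) The map $S_z\mapsto\chi(z)$ identifies the algebra generated by the $T_z$
with $\cA$. On any nonempty connected open subset of $U$, the holomorphic
differential operators on $\cF$ which commute with all $T_z$ form an algebra
isomorphic to $\CC[\cB]$. This is therefore the unique maximal commutative
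algebra of differential operators containing the $T_z$. It has pure dimension
$g$ and is finite over $\cA$. It equals $\cA$ if $g\ge3$ and $(X,P_0)$ is
general.

2) The system $S_zF=\chi(z)F$ has a nonzero solution near a given point of $U$
if and only if $\chi$ is a projective connection on $X-\{P_0\}$ with reducible
monodromy, and $\chi=j(j+1)t^{-2}+O(t^{-1})$ at $P_0$ for an integer $j$ with
$$
g-1\le j\le n+g-1\quad(p>g),\qquad j=n+g-1\quad(p=g).
$$
The space of local solutions then has dimension $2$ if the monodromy group in
$PGL_2(\CC)$ is abelian, and dimension $1$ otherwise.

3) Modulo constants, the $T_z$ span a space of dimension exactly $2g-2+p$.
\end{thm}

\begin{proof}
1) A differential operator on a connected open set is determined by its action
on one space $M_\la$. By Prop.\ \ref{iso}, $M_\la$ is an invertible
$\CC[\cB]$-module. This gives the first claim.

An operator $P$ commuting with $\cA$ acts $\cA$-linearly on $M_\la$. Let $c$ be
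as in Lemma \ref{conductor}. For $a\in\CC[\cB]$ and $m\in M_\la$ we have
$cP(am)=P(cam)=caP(m)$. So $P$ is $\CC[\cB]$-linear, and it acts by an element
of $\CC[\cB]$. This embeds the centralizer in $\CC[\cB]$.

Conversely, let $a\in\CC[\cB]$ have a pole of order at most $k$ along
$\cB_\infty$. View $c$ and $ca$ as differential operators, and consider the
equation $P\circ c=ca$ for an operator $P$ of order at most $k$. At a point
$\la$, the coefficients of $P$ form a linear map $P_\la:M_{\le0}\to M_{\le k}$,
and the equation reads $c\,P_\la(m)=ca\,m$. This is a finite linear system,
holomorphic in $\la$. By Prop.\ \ref{iso} it has exactly one solution for every
$\la\in U$, namely $P_\la(m)=am$. The solution is therefore holomorphic on
$U$. Since $c$ is injective on $M_\la$, the operator $P$ acts on all of $M_\la$
by $a$. So the embedding is onto. The other claims follow from Prop.\
\ref{lci} and Lemma \ref{conductor}.

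2) By 1), an eigenvalue $\chi$ lies in $\Op$. The space of formal solutions at
$\la$ is dual to $M_\la/\mm_\chi M_\la$, where $\mm_\chi$ is the maximal ideal
of $\chi$. By Prop.\ \ref{iso}, its dimension is the length of
$\pi^{-1}(\chi)$, which is given by Lemma \ref{fibers}. For $N=1$ the condition
$\chi\in\Op$ forces $j=\ell$, and for $N\ge2$ it does not restrict $j$.
Finally, the symbols $\omega(z)^2$ have no common nonzero root. So the system
defines an $\cO$-coherent $D$-module on $U$, and its formal solutions converge.

3) We must show that an affine function on $\Op$ which vanishes on the scheme
$\cB$ has zero linear part $\phi$. Near a given fiber $S^nZ_\omega$ of
$\cB_\infty$, write $\phi$ as a combination of evaluations at points outside
$Z_\omega$. On $\bar\cB$ we then have
$$
\phi(\omega^2)+\hbar\,\phi(\omega'+2u_D\omega)+O(\hbar^2)=0 .
$$
Setting $\hbar=0$ shows that $\phi(\omega^2)=0$ for every $\omega$. So $\phi$
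kills all products of two holomorphic one-forms. Dividing by $\hbar$, we see
that $\phi(\omega'+2u_D\omega)$ vanishes on the scheme $S^nZ_\omega$.

Restrict this function to $D=w+(n-1)P_0$, with $w\in Z_\omega$, and subtract
its value at $w=P_0$. We find that $w\mapsto\phi(\omega\eta_w)$ vanishes on the
scheme $Z_\omega$, where $\eta_w$ is a differential of the third kind with
residue divisor $w-P_0$. The Taylor coefficients of $\eta_w$ along $Z_\omega$
span $H^0(\Omega(Z_\omega))$ modulo $H^0(\Omega)$. Since
$\omega H^0(\Omega(Z_\omega))=H^0(\Omega^2(NP_0))$, we get $\phi=0$.
\end{proof}

\section{The case of a general simple Lie algebra}\label{general}

Let $\G=\N_-\oplus\HH\oplus\N_+$ be simple of rank $r$, and set
$\B_-=\N_-\oplus\HH$. Let $\al_i$ be the simple roots, $Q_+$ the monoid they
generate, and $\rho$ the half-sum of the positive roots.

\subsection{Failure of commutativity}

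Let $(\omega_a)$ be the normalized basis of $H^0(\Omega)$ and $(h_\nu)$ an
orthonormal basis of $\HH$. For $h\in\HH$, let $\nabla^z_h$ be the derivative on
$\HH^g$ in the direction $(\omega_1(z)h,\dots,\omega_g(z)h)$. In the absence of
nilpotent currents, the operators of \cite{EF}, sect.\ 4.2, act on functions
of $\la\in\HH^g$ and have the form
\begin{equation}\label{Tr}
T_z=\sum_\nu(\nabla^z_{h_\nu})^2
+c\sum_{\al>0}\zeta_z(\al(\la))\nabla^z_{\al^\vee}+l_z
+\sum_{\al>0}b_z(\al(\la)).
\end{equation}
This is read off from the theta-function formula for the twisted Green
function in \cite{EF}, sect.\ 1. Here $c\neq0$ is a constant and
$\zeta_z=\sum_a\omega_a(z)\pa_a\log\vartheta$, where $\vartheta$ is Riemann's
theta function up to an affine change of variable. The vector field $l_z$ has
constant coefficients, and $b_z$ is meromorphic with poles only on the divisor
$\Theta=\{\vartheta=0\}$. The level enters only through $b_z$.

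\begin{prop}\label{fail}
If $r\ge2$ and $g\ge2$, the operators (\ref{Tr}) do not form a commuting
family, whatever the level.
\end{prop}

\begin{proof}
Set $c_\al=c/(\al,\al)$. Conjugation by $\prod_\al\vartheta(\al(\la))^{c_\al}$
transforms $T_z$ into $\sum_\nu(\nabla^z_{h_\nu})^2+l_z+V_z$, where
$$
V_z=-\sum_{\al\ne\al'}c_\al c_{\al'}(\al,\al')\,
\zeta_z(\al(\la))\,\zeta_z(\al'(\la))+\sum_\al b_{\al,z}(\al(\la))
$$
and the $b_{\al,z}$ have poles only on $\Theta$. The first order part of the
commutator of two such operators is
$$
2\sum_\nu(\nabla^z_{h_\nu}V_w)\nabla^z_{h_\nu}
-2\sum_\nu(\nabla^w_{h_\nu}V_z)\nabla^w_{h_\nu}.
$$
For general $z,w$ the vectors $(\omega_a(z))$ and $(\omega_a(w))$ are
independent, and as $z$ varies they span $\CC^g$. So commutativity would force
$V_w$ to be constant.

Let $\al_1,\al_2$ be adjacent simple roots, and let $Z$ be the set where
$\al_1(\la)$ and $\al_2(\la)$ both lie in $\Theta$. Since $g\ge2$, $\Theta$ has
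smooth points with different tangent hyperplanes. Near a point of $Z$ lying
over two such points, $\la\mapsto\al(\la)$ is a submersion $Z\to\CC^g$ for every
other positive root $\al$. So at a general nearby point of $Z$ no other
$\vartheta(\al(\la))$ vanishes, and $x_i=\vartheta(\al_i(\la))$, $i=1,2$, are
part of a coordinate system. Only the term
$\zeta_w(\al_1(\la))\zeta_w(\al_2(\la))$ contributes to the Laurent coefficient
of $x_1^{-1}x_2^{-1}$ in $V_w$. Its contribution is nonzero for general $w$, so
$V_w$ is not constant.
\end{proof}

\subsection{The spectrum of the center}

Fix line bundles $L_{\al_i}$ of degree $g-1$, and define $L_\al$ for $\al>0$ by
multiplicativity. Assume that $H^1(L_\al)=0$ for all $\al>0$, which holds for a
general choice. Set
$$
\G_X=(\HH\otimes\cO)\oplus\bigoplus_{\al>0}(L_\al f_\al\oplus L_\al^{-1}e_\al),
\qquad \A=\bigoplus_{\al>0}H^0(L_\al)f_\al .
$$
Then $H^0(\G_X)=\HH\oplus\A$. The nilpotent Lie algebra $\A$ has no component
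along the simple roots, and its dimension is
$$
d=(g-1)\sum_{\al>0}(\on{ht}\al-1).
$$
At each $x\in X$ we have the critical central extension $\widehat\G_x$ of the
Laurent sections of $\G_X$. Local trivializations of the $L_{\al_i}$ identify it
with the usual affine algebra of level $-h^\vee$. For a finite nonempty set
$E\subset X$, the Lie algebra $\G^E=H^0(X-E,\G_X)$ acts on tensor products of
modules placed at the points of $E$. We define $\HH^E$, $\N_\pm^E$ and $\B_-^E$
in the same way.

A \emph{Cartan connection} is an $\HH^*$-valued meromorphic quantity $u$ with
the transformation law $\tilde u=u\varphi'-\rho\,\varphi''/\varphi'$. Its
residues add up to $-(2g-2)\rho$. Its \emph{Miura transform} is the oper
$\pa_t+p_{-1}+u$ for the Langlands dual Lie algebra, where $p_{-1}$ is the
principal nilpotent element. For $\delta\in Q_+$, set $\La=\delta+(2g-2)\rho$.
Let $\cR_\delta$ be the set of opers, regular on $X-\{P_0\}$, which are Miura
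transforms of a Cartan connection $u$ on $X$ with simple poles and
$\res_{P_0}u\in-\La+Q_+$. The monodromy of such an oper lies in a Borel
subgroup.

Let $N\ge1$. Let $W$ be the $\widehat\G_{P_0}$-module induced from the
character of $\B_-[[t]]\oplus t^N\N_+[[t]]$ which equals $-\La$ on $\HH$ and
vanishes on $t\HH[[t]]$ and on the root spaces. The center at the critical
level acts on the relative homology
$$
H_j=H_j(\G^{\{P_0\}},\HH;W).
$$
For $\G=\SL_2$ and $\delta=n\al$, we have $d=0$ and $H_0=M_\la$.

\begin{thm}\label{higher}
1) The $H_j$ are finitely generated over the center. They vanish for $j>d$, and
for $j<d$ their supports have dimension less than $rg$. All these supports lie
in $\cR_\delta$.

2) If $N\ge2$, the support of $H_d$ is equal to $\cR_\delta$. It has pure
dimension $rg$.

3) If $N=1$ and $\La$ is dominant, the support of $H_d$ is the part of
$\cR_\delta$ where $\rho-\res_{P_0}u$ lies in the Weyl group orbit of
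$\La+\rho$.
\end{thm}

The proof occupies the appendix.

\begin{remark}\label{limits}
For $r\ge2$ we have $d>0$, so the coinvariants $H_0$ see only a lower-dimensional
part of the spectrum. We have not proved an analogue of Thm.\ \ref{main}, 1)
for $r\ge2$. For $N=1$ and nondominant $\La$, we obtain only the inclusion of
the support in $\cR_\delta$.
\end{remark}

\appendix
\section{Proof of Thm.\ \ref{higher}}

\subsection{The center and Wakimoto modules}\label{facts}

We use lowest weight conventions. We write $M_\nu$ for the Verma module over
$\G$ of lowest weight $\nu$, and $\Ind$ for induction from $\G[[t]]$ at the
critical level. The following results are known.

(a) (\cite{BD,FB,Fr2}) The center at $x$ is the algebra of functions on opers on
the punctured disc. Its image $\Z$ in the endomorphisms of the vacuum module
$\VV$ is the algebra of functions on regular opers. The algebra $\gr\Z$ is
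generated by the Taylor coefficients of the invariant polynomials. On the
$\G^E$-coinvariants of smooth modules, the centers at the points of $E$ act
through the functions on opers on $X-E$. On $\Ind M_\nu$, the center acts
through opers with a regular singularity whose residue is the Weyl group orbit
of $\nu-\rho$. This orbit is also the residue of the Miura transform of
$\nu/t+O(1)$.

(b) (\cite{FFR,Fr2,FFT}) Let $R$ be a commutative algebra and
$u\in\HH^*\otimes R((t))$. The Fock space over $R$ of fields
$\beta_\al,\gamma_\al$, $\al>0$, is a module $W_u$ on which the center acts by
the Miura transform of $u$. The currents have total degree at most one in the
$\beta_\al$ and $u$, and
$$
f_\al=\beta_\al+\sum_{\al'>\al}P_{\al\al'}(\gamma)\beta_{\al'},\qquad
h=\langle u,h\rangle+\sum_\al\al(h)\no{\gamma_\al\beta_\al}.
$$
The modes of the $\gamma_\al$ generate from $\vac$ the ring of functions on the
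group $\exp\N_-[[t]]$, and $W_u$ is induced from this ring as an
$\N_-((t))$-module. If $u$ has a pole of order at most $m$, the functions on
$\exp(\N_-[t]/t^m)$ form a $\G[t]/t^m$-module $V_u$, which depends only on $m$
and the polar part of $u$. If $u=\al_i/t+u_0+O(t)$ and $(\al_i,u_0)=0$, then
$W_u$ contains a $\G[[t]]$-invariant vector
$$
\xi_i=\Big(\beta_{\al_i,-1}+\sum_{\on{ht}\al>1}P_\al(\gamma_0)\beta_{\al,-1}\Big)\vac .
$$

(c) (\cite{Fr1}) On a disc, the Cartan connections whose Miura transform is a
given regular oper correspond to its horizontal Borel reductions, hence to the
points of the flag variety. Their poles are the points where this reduction and
the oper reduction are not in general position. If the relative position is the
$i$th Schubert cell of codimension one, then $u=\al_i/t+u_0+O(t)$ with
$(\al_i,u_0)=0$. We call a pole of this form a \emph{Bethe pole}.

\subsection{Finiteness}

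Fix an auxiliary point $Q$, write $\G^Q$ for $\G^{\{Q\}}$, and place $\VV$ at
$Q$. Let $R$ be the ring of functions on a smooth irreducible affine variety.
Let $V$ be a $\G^Q\otimes R$-module which is the sum of its $\HH$-weight spaces.
Assume that these are free of finite rank over $R$, and that the weights lie in
a translate of $Q_+$. Set
$$
H_j(V)=H_j(\G^Q,\HH;\VV\otimes V),\qquad H(V)=\bigoplus_jH_j(V).
$$
These are $\Z\otimes R$-modules. Let $\Sigma(V)$ and $\Sigma_d(V)$ be the
supports of $H(V)$ and $H_d(V)$.

The twist by the $L_\al$ shifts the action of the constants $\HH\subset\G^Q$ on
$\VV$ by $\sum_{\al>0}\deg(L_\al)\,\al$, as in (\ref{gauge}). Adding the weight
of $\wedge^d\A$ to this shift gives $(2g-2)\rho$. We call
$-\nu-(2g-2)\rho$ the \emph{depth} of a weight $\nu$ of $V$.

\begin{lemma}\label{finite}
There is a polynomial subalgebra $\Z_0\subset\Z$ in $rg$ variables such that
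$H(V)$ is finitely generated over $\Z_0\otimes R$ for every $V$. Over this ring,
$H_j(V)$ is zero for $j>d$, torsion-free for $j=d$, and torsion for $j<d$.
Moreover $H(V)=0$ unless some weight of $V$ has depth in $Q_+$.
\end{lemma}

\begin{proof}
Filter $\VV$ by the $\G^Q$-submodules generated by the terms of its PBW
filtration. The quotients are induced from the $(\HH\oplus\A)$-modules
$S^kH^1(\G_X)$. By Shapiro's lemma we get a spectral sequence whose first term
is the weight zero part of $H_*(\A,\,S H^1(\G_X)\otimes V)$, the shift being
included.

Now $SH^1(\G_X)$ is the ring of functions on
$$
H^0(\Omega\otimes\G_X)=\cH\oplus\bigoplus_{\al>0}H^0(\Omega L_\al)f_\al,
\qquad \cH=\HH\otimes H^0(\Omega).
$$
It is generated over $\CC[\cH]$ by elements of positive weights, and $\A$ acts
$\CC[\cH]$-linearly. So the weight zero part of
$\wedge\A\otimes SH^1(\G_X)\otimes V$ is a complex of finite free
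$\CC[\cH]\otimes R$-modules in degrees $0,\dots,d$. It vanishes unless some
weight of $V$ has depth in $Q_+$.

The algebra $\gr\Z$ acts on it through its restriction to $\cH$, over which
$\CC[\cH]$ is finite. Let $\Z_0$ be generated by $rg$ elements whose symbols
restrict to a homogeneous system of parameters. Then $\gr H_j(V)$ is a
subquotient of the homology of our complex in degree $j$, and $\gr H_d(V)$ is a
submodule of its top term. This proves everything except the torsion claim.

For that claim, let $\omega$ be the generic point of $\cH$. Then
$\on{ad}\omega$ is injective on $\A$. By induction on the height, $\exp\A$ acts
freely on $\omega+\bigoplus H^0(\Omega L_\al)f_\al$, with a slice given by any
graded complement of $[\omega,\A]$. As $\A$ is locally nilpotent on $V$, our
module of coefficients becomes a sum of copies of $\CC[\exp\A]$. By the
Poincar\'e lemma, its homology lies in degree $d$.
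\end{proof}

Suppose that $V=\bigotimes_{x\in E}V_x$, where $Q\notin E$ and each $V_x$ is a
module over some $\G[t]/t^m$ at $x$. Shapiro's lemma gives
$H_j(V)=H_j(\G^E,\HH;\bigotimes\Ind V_x)$. Choose a further point $Q'$, and let
$\I\subset\G^Q$ be the ideal of sections vanishing to a high order at $Q'$. Then
$\VV$ is free over $U\I$, so
\begin{equation}\label{C}
H_j(V)=H_j(\G^Q/\I,\HH;C(V)),\qquad C(V)=(\VV\otimes V)/\I(\VV\otimes V).
\end{equation}
The space $C(V)$ is a space of coinvariants with one more module at $Q'$, so
(a) applies to it. As $Q'$ is arbitrary, $\Sigma(V)$ consists of opers on $X-E$.
An oper with bounded poles is determined by finitely many coefficients of its
expansion at any one point. Hence $\Z$ and the centers at the points of $E$
have the same image in $\on{End}H(V)$, and localization at an oper does not
depend on $Q$.

We call such a $V$ \emph{tame} if $R=\CC$ and $t\HH[t]$ acts nilpotently on the
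weight spaces of each $V_x$. Its composition factors are then tensor products of
irreducible lowest weight $\G$-modules. For $\nu=(\nu_x)_{x\in E}$, set
$M_\nu=\bigotimes M_{\nu_x}$.

\begin{cor}\label{devissage}
1) If $(\chi,y)\in\Sigma(V)$, with $y$ a point of $\on{Spec}R$, then
$\chi\in\Sigma(V_y)$, where $V_y$ is the fiber of $V$ at $y$.

2) If $V$ is tame, $\Sigma(V)$ lies in the union of the $\Sigma(M_\nu)$ for
which each $\nu_x$ is the sum of a weight of $V_x$ and an element of $Q_+$.

3) If $V$ is tame, $\Sigma_d(V)$ is the union of the $rg$-dimensional components
of $\Sigma(V)$. It is also the union of the sets $\Sigma_d$ of the composition
factors of $V$.
\end{cor}

\begin{proof}
For 1), apply Nakayama's lemma to the long exact sequences attached to local
parameters at $y$. By the last assertion of Lemma \ref{finite}, a tame module has
a finite filtration whose quotients are irreducible or have no homology. Writing
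irreducible modules as quotients of Verma modules gives 2), by induction on the
depth. Finally, 3) follows from Lemma \ref{finite}, which shows that $H_d$ is an
exact functor over the fraction field of $\Z_0$.
\end{proof}

\subsection{Homology of Wakimoto modules}

Let $u=(u_x)_{x\in E}$ be Laurent series over a commutative algebra $R$, with
constant residues $\nu_x$ of sum $-(2g-2)\rho$. Set $W_u=\bigotimes_RW_{u_x}$ and
$H_j(W_u)=H_j(\G^E,\HH;W_u)$. Let $\on{vol}$ span $\wedge^d\A$, and let $u^0$ be a
Cartan connection which is regular on $X-E$.

\begin{lemma}\label{wakhom}
1) The homology $H_*(\N_-^E,W_u)$ lies in degree $d$ and has weights in $Q_+$. Its
weight zero part is free over $R$, with basis $\on{vol}\otimes\vac$.

2) We have $H_j(W_u)=H_{j-d}(\HH^E/\HH,R)$, where $h\otimes\phi$ acts on $R$ by
multiplication by $\sum_x\res_x\phi\,\langle u_x-u^0,h\rangle$.
\end{lemma}

\begin{proof}
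1) Since $H^1(L_\al)=0$, (b) shows that $W_u$ is induced from $\A$ to $\N_-^E$ by
the ring of functions on $\prod_x\exp\N_-[[t]]$. The group $\exp\A$ acts there by
translations. So the homology is $\wedge^d\A$ times the ring of invariant
functions, placed in degree $d$.

2) Use the Hochschild--Serre spectral sequence of the subalgebra
$\N_-^E\oplus\HH$. By 1), the terms involving $\N_+^E$ have nonzero weight and
drop out. This gives the formula, with $h\otimes\phi$ acting by
$\sum_x\res_x\phi\,\langle u_x,h\rangle$ plus a constant independent of $u$.

It remains to find the constant. Take $R=\CC$. By residue duality, the $u$ for
which the action is zero form one coset of $\HH^*\otimes H^0(X-E,\Omega)$. For $u$
in this coset, $H_d(W_u)=\CC$ is a quotient of $H_d(\bigotimes V_{u_x})$. So the
Miura transforms of the $u_x$ come from one oper on $X-E$. Its quadratic component
is proportional to $\frac12(u,u)+(\rho,u')$. Compare $u$ with $u+\eta$, and $u^0$
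with $u^0+\eta$. We find that $(u-u^0,\eta)$ extends to $X-E$ for every
$\HH^*$-valued one-form $\eta$ on $X-E$. So $u-u^0$ extends to $X-E$, and $u^0$
belongs to the coset.
\end{proof}

\begin{lemma}\label{ground}
If $\sum\nu_x$ has depth zero, every point of $\Sigma(M_\nu)$ is the Miura transform
of a Cartan connection with polar parts $\nu_x/t$ at the points of $E$ and no other
poles.
\end{lemma}

\begin{proof}
Let $u_x=\nu_x/t+\cdots$ be universal, so that $R$ is the polynomial ring on the
remaining Taylor coefficients. We claim that the map
$\bigotimes\Ind M_{\nu_x}\to W_u$ which sends the generator to $\vac$ induces an
isomorphism on homology.

Give the source its PBW filtration, and filter the target by the degree in $\beta$
and $u$. The associated graded chain complexes are Koszul complexes. By the formulas
in (b), both graded modules are polynomial rings over the symmetric algebra of
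$\bigoplus_x\B_-((t))/\B_-[[t]]$, on generators of positive weights. Take first the
Koszul homology with respect to $\B_-^E/\HH$. This replaces the symmetric algebra by
$\wedge\A\otimes\CC[\cH]$. Since the depth is zero, the weight zero part on both
sides is then $\wedge^d\A\otimes\CC[\cH]$, and the map between them is the identity.
This proves the claim.

By Lemma \ref{wakhom}, the center therefore acts on $H(M_\nu)$ through the functions
on the affine space of Cartan connections in the statement. The Miura map on this
space is finite, because the leading terms of the generators of $\Z_0$ form a system
of parameters. So its image is closed, and it contains $\Sigma(M_\nu)$.
\end{proof}

\subsection{Eigenvalues are Miura transforms}

\begin{prop}\label{upper}
If $V$ is a tame module at $P_0$ with weights in $-\La+Q_+$, then
$\Sigma(V)\subset\cR_\delta$.
\end{prop}

\begin{proof}
Let $\chi\in\Sigma(V)$; it is regular outside $P_0$. Consider the finite sets
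$E\ni P_0$ and the families $\nu$ such that $\nu_{P_0}\in-\La+Q_+$, $\nu_x\in Q_+$ for
$x\neq P_0$, and $\chi\in\Sigma(M_\nu)$. They exist by Cor.\ \ref{devissage}, 2), and
the depth of $\sum\nu_x$ lies in $Q_+$. Choose one for which this depth has minimal
height. By Lemma \ref{ground}, it suffices to show that the depth is zero. We do this
by constructing a Cartan connection with residues $\nu_x$.

Let $M_0^\vee=\CC[\exp\N_-]$ be the contragredient of $M_0$. Place the maps
$M_0\to\CC\to M_0^\vee$ at a point $w\in X$, which may belong to $E$. The kernel of the
first and the cokernel of the second have weights in $Q_+-\{0\}$. By minimality and
Cor.\ \ref{devissage}, 2), the maps
\begin{equation}\label{isos}
H(M_\nu\otimes M_0)\to H(M_\nu)\to H(M_\nu\otimes M_0^\vee)
\end{equation}
become isomorphisms after localization at $\chi$. Now let $w$ run over a small affine
open set $X'$ not containing $Q,Q'$, and take $R=\CC[X']$. By Cor.\ \ref{devissage}, 1),
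the maps (\ref{isos}) for this family are isomorphisms near every point $(\chi,w)$.

Fix $h\in\HH$. There is a unique $\N_-$-invariant vector of weight zero in
$\G\otimes M_0^\vee$ of the form $h\otimes1+\sum_{\al>0}f_\al\otimes\phi_\al$. Its
invariance gives $f_\al\phi_\al=-\al(h)$. Set
$$
\theta=h[t^{-1}]\,1+\sum_{\al>0}f_\al[t^{-1}]\,\phi_\al\in\Ind M_0^\vee .
$$
The map $\G\to M_0^\vee$, $y\mapsto y[t]\theta$, commutes with $\B_-$. So it is
determined by its restriction to $\HH$, which is
$$
y\mapsto-h^\vee(y,h)+\sum_{\al>0}\al(y)\al(h)=0 .
$$
Thus $\theta$ is killed by $\B_-+t\G[[t]]$, and it defines a morphism
$\Ind M_0\to\Ind M_0^\vee$. On $M_0$ this morphism has the form
$m\mapsto\sum_ay_a[t^{-1}]\theta^a(m)$, where $(y_a)$ is a basis of $\G$. The vector
$\theta$ does not depend on the trivializations of the $L_{\al_i}$, since $\HH[[t]]$
kills it. Under a change of coordinate we have
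$\tilde t^{-1}=\varphi't^{-1}+\varphi''/2\varphi'+O(t)$, and hence
\begin{equation}\label{theta}
\tilde\theta=\varphi'\,\theta-\rho(h)\,\varphi''/\varphi' .
\end{equation}

For $w\notin E$, our morphism induces a map
$\Phi(w):C(M_\nu\otimes M_0)\to C(M_\nu\otimes M_0^\vee)$, which commutes with
$\G^Q/\I$ and $\Z$. To compute it, move $y_a[t^{-1}]$ to the other points by means of a
section of $\G_X$ over $X-\{Q,w\}$ which has polar part $y_a/(t-t(w))$ at $w$ and
vanishes to a high order at $Q'$. Such a section can be chosen to depend regularly on
$w\in X'$. We see that $\Phi(w)$ is regular outside $E$. At $x\in E$ it has at most a
simple pole, whose residue is induced by the $\G$-map
$$
\sum_ay_a\otimes\theta^a:M_{\nu_x}\otimes M_0\to M_{\nu_x}\otimes M_0^\vee .
$$
This map sends the product $v_{\nu_x}\otimes v_0$ of the lowest weight vectors to
$\nu_x(h)\,v_{\nu_x}\otimes1$. Note also that $v_{\nu_x}\mapsto v_{\nu_x}\otimes v_0$
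defines a section of the projection $M_{\nu_x}\otimes M_0\to M_{\nu_x}$.

By (\ref{C}) and (\ref{isos}), $\Phi(w)$ gives an endomorphism of the nonzero
finite-dimensional space $H(M_\nu)/\mm_\chi H(M_\nu)$. It does not depend on $Q$ and
$Q'$, so it is defined on all of $X$. It is regular outside $E$, and by the preceding
paragraph its residue at $x\in E$ is the scalar $\nu_x(h)$. By (\ref{theta}), its
normalized trace is the component $\langle u,h\rangle$ of a Cartan connection. The sum
of the residues therefore gives $\sum_x\nu_x=-(2g-2)\rho$, as required.
\end{proof}

\subsection{Miura transforms are eigenvalues}

\begin{prop}\label{lower}
Every $\chi\in\cR_\delta$ lies in $\Sigma_d(V)$ for some irreducible $\G$-module $V$ at
$P_0$ with lowest weight in $-\La+Q_+$.
\end{prop}

\begin{proof}
Let $\chi$ be the Miura transform of $u$, with $\res_{P_0}u=\nu\in-\La+Q_+$. Let $m$ be
the height of the sum of the other residues, and set $m'=m+g$. Let $R$ be the ring of
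functions on the space of polar parts $\mu=\sum_{i=2}^{m'}\mu_it^{-i}$. Let $V_R$ be the
family of $\G[t]/t^{m'}$-modules $V_{\nu/t+\mu}$ of (b), placed at $P_0$.

\emph{Step 1.} Let $\tilde u$ be a Cartan connection with polar part $\nu/t+\mu$ at
$P_0$, whose other poles are Bethe poles $w_1,\dots,w_m$, with residues $\al_{i(j)}$. Let
$\tilde\chi$ be its Miura transform. We show that $(\tilde\chi,\mu)\in\Sigma_d(V_R)$.

Set $E=\{P_0,w_1,\dots,w_m\}$ and $\xi=\bigotimes_j\xi_{i(j)}$. By (b) and Lemma
\ref{wakhom}, the vector $\xi$ defines a map
$$
H_d(V_R)\to H_d(W_{\tilde u})=\CC,
$$
on whose target $\Z\otimes R$ acts by $(\tilde\chi,\mu)$. We must see that this map is
nonzero. Since $m'=m+g$, there are sections $\eta_j$ of
$\Omega L_{\al_{i(j)}}^{-1}(m'P_0)$ with $\eta_j(w_k)=\delta_{jk}$. Let $A_j$ and $B_j$ be
the actions of $\gamma_{\al_{i(j)}}[\eta_j]$ at $P_0$ and at the points $w_k$,
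respectively. The vector $x=A_1\cdots A_m\vac$ lies in $V_R$. It is $\A$-invariant,
because $\A$ has no component along the simple roots. So $\on{vol}\otimes x$ is a cycle,
and its image is $\on{vol}\otimes x\otimes\xi$.

By the residue theorem, $A_j+B_j$ commutes with $\N_-^E$. It raises weights, so by Lemma
\ref{wakhom}, 1) its image in $H_d(\N_-^E,W_{\tilde u})$ has no component of weight zero.
We may therefore replace each $A_j$ by $-B_j$. Up to sign, $B_j$ changes the factor
$\xi_{i(j)}$ at $w_j$ into the vacuum, and it acts by zero on the other factors. So our
cycle is sent to $\pm\on{vol}\otimes\vac$, which is nonzero.

\emph{Step 2.} We approximate $u$ by connections as in Step 1. Surround the poles of $u$
other than $P_0$ by small disjoint discs. By Kleiman's transversality theorem, a general
horizontal Borel reduction of $\chi$ on a disc meets only Schubert cells of codimension at
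most one. By (c), we get Cartan connections $u^{(k)}$ on the discs which have only Bethe
poles and tend to $u$ near the boundary circles. For large $k$ their total residue is that
of $u$ on the discs, so their poles form a divisor $D_k$ of degree $m$.

On the circles, $u^{(k)}-u$ is a cocycle with values in $\HH^*\otimes\Omega(m'P_0-D_k)$,
and it tends to zero. We have $H^1(\Omega(m'P_0-D))=0$ for every divisor $D$ of degree $m$,
including the limits of the $D_k$. So these cocycles can be split by cochains tending to
zero. This gives global Cartan connections $u_k$, with a pole of order at most $m'$ at
$P_0$, which tend to $u$ outside the discs. In the discs, $u_k-u^{(k)}$ is regular and
vanishes on $D_k$. So the poles of $u_k$ other than $P_0$ are Bethe poles, and
$\res_{P_0}u_k=\nu$. Since supports are closed, Step 1 gives $(\chi,0)\in\Sigma_d(V_R)$.

\emph{Step 3.} By Lemma \ref{finite}, $\Sigma_d(V_R)$ has pure dimension $rg+\dim R$. So
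every component of its fiber over $\mu=0$ has dimension at least $rg$. The module
$V_{\nu/t}$ is tame, and Cor.\ \ref{devissage}, 1) and 3) give
$\chi\in\Sigma_d(V_{\nu/t})$. Hence $\chi$ lies in the set $\Sigma_d$ of a composition
factor of $V_{\nu/t}$, and the lowest weight of this factor lies in $\nu+Q_+$.
\end{proof}

\subsection{End of the proof}

The module $W$ of Thm.\ \ref{higher} is $\Ind V$, where $V$ is the tame
$\G[t]/t^N$-module induced from the character $-\La$ of $\B_-[t]/t^N$. So $H_j=H_j(V)$.
Lemma \ref{finite} and Prop.\ \ref{upper} give 1), and they show that the support of $H_d$
lies in $\cR_\delta$ and has pure dimension $rg$.

The character of $V$ is that of $M_{-\La}$ multiplied by $\prod_{\al>0}(1-e^\al)^{1-N}$.
If $N\ge2$, every irreducible module with lowest weight in $-\La+Q_+$ is therefore a
composition factor of $V$. So 2) follows from Prop.\ \ref{lower} and Cor.\
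\ref{devissage}, 3).

If $N=1$, then $V=M_{-\La}$, and the condition on the residue in 3) is necessary by (a) of
sect.\ \ref{facts}. Suppose that $\chi\in\cR_\delta$ satisfies it. By (a) again, the
irreducible module given by Prop.\ \ref{lower} has lowest weight $\rho-s(\La+\rho)$ for some
$s$ in the Weyl group. For dominant $\La$, such a module is a composition factor of
$M_{-\La}$, by Verma's theorem. This proves 3). \hfill\qed

\end{document}
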